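\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Brill--Noether theory for divisors on projective bundles}
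\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On a general curve of genus $g$, one integer controls every family of linear series. The scheme $G^r_d$ is non-empty exactly when $\rho=g-(r+1)(g-d+r)$ is non-negative. It is then smooth of dimension $\rho$, and it is irreducible when $\rho>0$. Existence was proved by Kempf \cite{kempf} and Kleiman--Laksov \cite{kl}, the dimension statement by Griffiths--Harris \cite{gh}, smoothness by Gieseker \cite{gieseker} and connectedness by Fulton--Lazarsfeld \cite{fl}.

For divisors on irregular varieties of higher dimension only parts of such a theory have been available. Mendes Lopes--Pardini--Pirola proved an existence theorem on surfaces \cite{lpp} and, following Beauville \cite{be}, analyzed the divisors algebraically equivalent to a canonical divisor \cite{lpp2}. Sheridan \cite{sheridan}, whose paper is our starting point, described the divisor varieties of two series of classes on the symmetric products of a general curve, and found that they are often reducible. In this paper we exhibit irregular varieties of every dimension on which the classical theorems hold in full, for \emph{every} N\'eron--Severi class and for linear series of \emph{every} dimension. They are the very general deformations of the product of a curve with projective spaces.

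To be precise, let $C$ be a smooth complex projective curve of genus $g\geq 2$, let $E_1,\dots,E_s$ be vector bundles on $C$ of ranks $n_1+1,\dots,n_s+1\geq 2$ with trivial determinant, and put
\begin{equation}\label{X}
X=\PP(E_1)\times_C\cdots\times_C\PP(E_s)\xrightarrow{\ \pi\ }C .
\end{equation}
For fixed $g$ and $n_i$ these varieties form an irreducible family containing $C\times\PP^{n_1}\times\cdots\times\PP^{n_s}$. A N\'eron--Severi class on $X$ is a pair $\lambda=(m,d)\in\Z^s\times\Z$, represented by the bundles $\OO_X(m)\otimes\pi^*L$ with $\deg L=d$. It can be effective only if all $m_i\geq 0$, which we write as $m\geq 0$. In that case set
$$
N=\prod_i\binom{m_i+n_i}{n_i},\qquad \chi=N(d-g+1),\qquad \rho(\lambda,r)=g-(r+1)(r+1-\chi).
$$
Here $\chi$ is the Euler characteristic of a line bundle of class $\lambda$. We write $G^r_\lambda(X)$ for the scheme of $r$-dimensional linear series of class $\lambda$. In particular $G^0_\lambda(X)=\Div^\lambda(X)$ is the Hilbert scheme of effective divisors of that class.

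\begin{theorem}\label{main}
Suppose that $(C,E_1,\dots,E_s)$ is very general. Then for every class $\lambda=(m,d)$ with $m\geq 0$, and every $r\geq 0$, the scheme $G^r_\lambda(X)$ is
\begin{enumerate}
\item empty if $\rho(\lambda,r)<0$;
\item non-empty and smooth of pure dimension $\rho(\lambda,r)$ if $\rho(\lambda,r)\geq 0$;
\item irreducible if $\rho(\lambda,r)>0$.
\end{enumerate}
\end{theorem}

The case $m=0$ is the classical theorem. The case $r=0$ determines the whole Hilbert scheme of divisors:

\begin{corollary}\label{divs}
For $X$ as in Theorem \ref{main}, the class $(m,d)$ is effective if and only if $m\geq 0$ and $d\geq (g-1)(1-1/N)$. Its divisor variety is then smooth of dimension $\chi+g-1$, and is irreducible unless it is finite. Every effective divisor $D\subset X$ satisfies $H^i(D,\OO_D(D))=0$ for all $i>0$.
\end{corollary}

Theorem \ref{refined} below also gives the local structure of the Picard sheaves, and the singularities and classes of the Brill--Noether loci. All of this comes from a Gieseker--Petri theorem for associated bundles.

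\begin{theorem}\label{petri}
Let $G$ be a simply connected semisimple complex group, and let $V$ be an irreducible representation of $G$ whose weight spaces are one-dimensional. Let $(C,P)$ be a general pair consisting of a smooth curve of genus $g\geq 1$ and a principal $G$-bundle, and put $\cV=P\times^GV$. Then for every line bundle $L$ on $C$ the contraction map
$$
\mu:H^0(\cV\otimes L)\otimes H^0(\cV^\vee\otimes K_C\otimes L^{-1})\longrightarrow H^0(K_C)
$$
is injective.
\end{theorem}

The closest earlier result is due to Teixidor i Bigas \cite{teixidor}, who proved this injectivity when $\cV$ is a general vector bundle of any rank and degree. Together with work of Ghione \cite{ghione}, Lazarsfeld \cite{laz} and Hirschowitz, her theorem gives the Brill--Noether theory of divisors of degree \emph{one} on the fibers of a general projective bundle. See \cite[\S 2]{hhn} for a summary, and \cite{ccfm} for sections of ruled surfaces. Divisors of higher degree are governed by the bundles $S^mE$, which are far from general. When $E$ has rank two, for instance, $S^mE$ is self-dual and depends on only $3g-3$ parameters, however large its rank.

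We prove Theorem \ref{petri} on rational curves with $g$ cusps, which were introduced into the subject by Eisenbud--Harris \cite{ehcusp}. The cusps are pulled apart and a tensor in $\ker\mu$ is followed from one cusp to the next. This strategy goes back to \cite{ehpetri} and \cite{welters}, and our bookkeeping is close to that of Pflueger \cite{pflueger}. Two further ingredients make it work with a small structure group. First, the bundle is degenerated along a one-parameter subgroup of $G$ at the same time as the curve. This refines the order of vanishing to a total order on vector-valued monomials. Second, what is then needed at each cusp is that a sequence of matrices have simple and pairwise disjoint spectra. We arrange this \emph{inside the Lie algebra of $G$} by a positivity argument on a maximal compact subgroup.

The results are already of interest for surfaces.

\begin{example}[Ruled surfaces]\label{ruled}
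Let $X=\PP(E)$ be very general, with $E$ of rank two and trivial determinant. A well-known example of Mumford \cite[I.10]{hartshorne} shows that every curve on $X$ has a class $(m,d)$ with $d>0$. Corollary \ref{divs} gives the exact answer: for $m\geq 0$ the class $\lambda=(m,d)$ is effective if and only if
$$
\tfrac12\,\lambda\cdot(\lambda-K_X)=(m+1)d-m(g-1)\geq 0,
$$
and its curves form a smooth family of this dimension. When the dimension is zero there are exactly $(m+1)^g$ curves, by Theorem \ref{refined}. In genus $4$, for example, the bisections of least self-intersection have class $(2,2)$ and there are $81$ of them.
\end{example}

Some restriction on $X$ is unavoidable, since the projectivization of \emph{any} coherent sheaf on an abelian variety is a divisor variety of some surface (Proposition \ref{universal}). Our own restriction to trivial determinant, or equivalently to degree divisible by the rank, cannot be dropped in genus one (Example \ref{genusone}). We do not know whether it can be dropped for $g\geq 2$.

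\medskip
\noindent\textbf{Organization of the paper}: Section \ref{prelims} recalls Picard sheaves, shows that the Petri condition is open in families of integral curves, and describes bundles on cuspidal curves. Section \ref{bundles} proves Theorem \ref{petri} and deduces the results on $X$. Section \ref{examples} contains applications and examples showing the role of the hypotheses.

\section{Preliminaries}\label{prelims}

Projective bundles and Grassmannians of sheaves parametrize quotients. Let $X$ be a smooth projective variety, $\lambda$ a N\'eron--Severi class, and $\mathscr{L}$ a Poincar\'e bundle on $X\times\Pic^\lambda(X)$, with projection $\nu$ to the second factor. The \emph{Picard sheaf} $\cF_\lambda$ is the coherent sheaf on $\Pic^\lambda(X)$ characterized by
\begin{equation}\label{picard}
\Hom(\cF_\lambda,\cN)=H^0(\mathscr{L}\otimes\nu^*\cN)
\end{equation}
for quasi-coherent $\cN$. One has $\Div^\lambda(X)=\PP(\cF_\lambda)$; see \cite[\S\S 9.3--9.4]{kleiman}. More generally, $G^r_\lambda(X)$ is the Grassmannian of rank $r+1$ locally free quotients of $\cF_\lambda$. The locus $W^r_\lambda(X)\subset\Pic^\lambda(X)$ of line bundles with $h^0\geq r+1$ is defined by the $r$-th Fitting ideal of $\cF_\lambda$. If $R\nu_*\mathscr{L}$ is locally represented by a complex of vector bundles $\delta:K^0\to K^1$, then $\cF_\lambda=\coker\delta^\vee$.

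\subsection{Petri-general bundles}

\begin{definition}\label{defpetri}
Let $C$ be an integral projective curve over an algebraically closed field containing $\C$. A vector bundle $\cV$ on $C$ is \emph{Petri-general} if, for every torsion-free sheaf $L$ of rank one, the cup product map
\begin{equation}\label{cup}
H^1(\OO_C)\longrightarrow\Hom\big(H^0(\cV\otimes L),H^1(\cV\otimes L)\big)
\end{equation}
is surjective.
\end{definition}

If $C$ is Gorenstein and $L$ is a line bundle, then \eqref{cup} is Serre dual to the map $\mu$ of Theorem \ref{petri}. Admitting all torsion-free sheaves makes the condition open.

\begin{proposition}[Openness]\label{open}
Let $\mathcal{C}\to B$ be a flat projective family of geometrically integral curves of arithmetic genus $g$, with $B$ of finite type over $\C$. Let $\cV$ be a vector bundle on $\mathcal{C}$. The set of points of $B$ over which $\cV$ is Petri-general on the geometric fiber is open.
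\end{proposition}

\begin{proof}
The question is \'etale local, so we may assume that there is a section through the smooth locus. By \cite{ak1,ak2}, the rank one torsion-free sheaves of degree $d$ on the fibers are then parametrized by a proper $B$-scheme $J^d$ carrying a universal sheaf $\mathscr{L}$. Twisting by the section identifies all the $J^d$. Hence, for $|d|\gg0$, one of the two cohomology groups of $\cV\otimes L$ vanishes at every point of $J^d$. Only finitely many $d$ remain, and by properness it suffices to show that \eqref{cup} is surjective on an open subset of each $J^d$.

Over a small affine open subset of $J^d$, the derived direct image of $\cV\otimes\mathscr{L}$ is represented, compatibly with base change, by a complex of free modules $\delta:K^0\to K^1$. The first direct image of $\OO$ is free of rank $g$ and commutes with base change. Cup products with the elements of a basis are represented by maps $a_1,\dots,a_g:K^0\to K^1$. At each point we have
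$$
\Hom(\ker\delta,\coker\delta)=\Hom(K^0,K^1)\big/\big(\delta\circ\End K^0+\End K^1\circ\delta\big).
$$
So \eqref{cup} is surjective exactly where the map of vector bundles
$$
\OO^{\oplus g}\oplus\End K^0\oplus\End K^1\to\Hom(K^0,K^1),\qquad (f,\alpha,\beta)\mapsto\textstyle\sum f_ia_i+\delta\alpha+\beta\delta
$$
is surjective. This is an open condition.
\end{proof}

\subsection{Bundles on cuspidal curves}\label{cuspidal}

Let $\K\supset\C$ be an algebraically closed field, let $z$ be the coordinate on $\PP^1_\K$, and put $\partial=z\,d/dz$. Given distinct points $p_1,\dots,p_g\in\K^*$, let $C$ be the curve of arithmetic genus $g$ obtained from $\PP^1$ by making an ordinary cusp at each $p_i$. Its structure sheaf consists of the functions $f$ with $\partial f(p_i)=0$.

Let $V$ be a vector space, $d\in\Z$ and $\alpha_1,\dots,\alpha_g\in\End V$. We define
$$
\cE(d;\alpha_i)=\{F\in V\otimes\OO_{\PP^1}(d\cdot\infty)\ :\ \partial F(p_i)=\alpha_iF(p_i)\text{ for all }i\}.
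$$
This is a vector bundle on $C$. Indeed, near $p_i$ it equals $h_i\cdot(V\otimes\OO_C)$ for any $GL(V)$-valued function $h_i$ with $h_i(p_i)=1$ and $\partial h_i(p_i)=\alpha_i$. Its global sections are the $V$-valued polynomials of degree at most $d$ satisfying the $g$ conditions. We will use the following facts.

\begin{enumerate}
\item Tensor products and duals of these bundles are computed by the Leibniz rule. Pulling back to a partial normalization forgets the conditions at the cusps that are resolved.
\item Every line bundle of degree $d$ on $C$ has the form $\cE(d;u_i)$ with $u_i\in\K$. One sees this by pulling back to $\PP^1$ and taking the logarithmic derivative of a local generator at each cusp.
\item The dualizing sheaf consists of the forms $f\,dz/\prod_j(z-p_j)^2$ that are regular at infinity and have no residues. Therefore
\begin{equation}\label{canonical}
\omega_C\cong\cE(2g-2;c_i),\qquad c_i=\sum_{j\neq i}\frac{2p_i}{p_i-p_j}.
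\end{equation}
\item A rank one torsion-free module over the local ring of a cusp is isomorphic to that ring or to its normalization. So every rank one torsion-free sheaf on $C$ is the direct image of a line bundle on a partial normalization.
\item Suppose that $V$ is a representation of a connected semisimple group $G$ and that $\alpha_i\in\mathfrak g=\operatorname{Lie}G$. Then $\cE(0;\alpha_i)$ is associated to a principal $G$-bundle on $C$. Indeed, a neighborhood of $1\in G$ is isomorphic to an open subset of affine space, so the $h_i$ can be chosen $G$-valued. They then serve as transition functions between the smooth locus and neighborhoods of the cusps.
\end{enumerate}

\subsection{Relations in a sequence of vectors}

Let $(b_k)_{k\in\Z}$ be a sequence in a vector space of dimension $N\geq1$. The $k$-th \emph{window} is the list $b_k,\dots,b_{k+N-1}$. A \emph{relation} is a finitely supported sequence of scalars $(x_k)$ with $\sum x_kb_k=0$. The \emph{first} and \emph{last indices} of a non-zero relation are the least and greatest $k$ with $x_k\neq0$.

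\begin{lemma}\label{windows}
Suppose that every window is a basis, with at most one exception. Let $\sigma$ be the identity of $\Z$ if there is no exception, and the transposition of $k_0-1$ and $k_0$ if the $k_0$-th window is the exception. Then the space of relations has a basis $(R_k)_{k\in\Z}$ in which $R_k$ has first index $k$ and last index $\sigma(k)+N$.
\end{lemma}

\begin{proof}
If $\sigma(k)=k$, then the windows $k$ and $k+1$ are bases. Any non-zero relation among $b_k,\dots,b_{k+N}$ therefore involves both $b_k$ and $b_{k+N}$, and we take it as $R_k$.

In the exceptional case, let $R_{k_0}$ be a non-zero relation in the window $k_0$. It involves $b_{k_0}$ and $b_{k_0+N-1}$, because the windows $k_0+1$ and $k_0-1$ are bases. Let $R_{k_0-1}$ be the relation expressing $b_{k_0-1}$ in terms of the window $k_0+1$. It involves $b_{k_0+N}$, since otherwise subtracting a multiple of $R_{k_0}$ would leave a non-zero relation in the window $k_0-1$.

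The $R_k$ are independent because their first indices differ. Given any relation, choose $k$ larger than its last index and than $k_0$, if there is one. Subtracting multiples of the $R_j$ with $j<k$, in increasing order of $j$, we clear all indices below $k$. What remains is a relation in the window $k$, and so it is zero.
\end{proof}

\section{Projective Bundles}\label{bundles}

Until \S\ref{divisors} we fix $G$ and $V$ as in Theorem \ref{petri} and write $N=\dim V$.

\subsection{The weight grading}\label{grading}

Choose a maximal compact subgroup $U\subset G$, a $U$-invariant Hermitian inner product $(\ ,\ )$ on $V$, and a maximal torus $T\subset G$ that complexifies a maximal torus of $U$. The weight spaces of $T$ are one-dimensional and mutually orthogonal. So there are a one-parameter subgroup $\gamma:\C^*\to T$ and an orthonormal basis $v_1,\dots,v_N$ of $V$ with
$$
\gamma(q)v_j=q^{w_j}v_j,\qquad w_1<\dots<w_N .
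$$
Let $v_j^*$ be the dual basis, and fix an integer $M>w_N-w_1$. The multiplicative group acts on the spaces of Laurent polynomials $V[z^{\pm1}]$ and $V^*[z^{\pm1}]$ by
\begin{equation}\label{action}
(q\cdot F)(z)=\gamma(q)F(q^Mz).
\end{equation}
From now on, \emph{weight} refers to this action. For $n\in\Z$ and $1\leq j\leq N$ put
$$
e_{nN+j}=z^nv_j,\qquad e^*_{nN+j}=z^{-n}v_j^*,\qquad w_{nN+j}=nM+w_j .
$$
Then $e_k$ has weight $w_k$ and $e_k^*$ has weight $-w_k$. The sequence $(w_k)_{k\in\Z}$ is strictly increasing, and $w_{k+N}=w_k+M$. The \emph{weights of a tensor} $\tau\in V[z^{\pm1}]\otimes_\C V^*[z^{\pm1}]$ are the weights of its non-zero homogeneous components. The contraction
$$
\mu:V[z^{\pm1}]\otimes_\C V^*[z^{\pm1}]\to\C[z^{\pm1}]
$$
preserves weights if $z$ is given weight $M$.

For each $k$, the monomials $e_k,\dots,e_{k+N-1}$ are, in some order, $z^{\nu_1}v_1,\dots,z^{\nu_N}v_N$. Let $D_k\in\End V$ be the operator with $D_kv_j=\nu_jv_j$. For $1\leq k\leq N$ it is the orthogonal projection onto the span of $v_1,\dots,v_{k-1}$, and $D_{k+N}=D_k+1$ for all $k$.

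\begin{proposition}[Separation of spectra]\label{spectra}
There is an element $\xi\in\mathfrak g$ such that each operator $D_k-\xi$ has $N$ distinct eigenvalues, and such that $D_k-\xi$ and $D_l-\xi$ have no common eigenvalue for any integers $k\neq l$.
\end{proposition}

\begin{proof}
Since $D_{k+N}=D_k+1$, it suffices to make the $N^2$ eigenvalues of $D_1-\xi,\dots,D_N-\xi$ distinct modulo $\Z$.

As $V$ is irreducible, none of the regular functions $h\mapsto(hv_a,v_j)$ vanishes identically on $G$. Since $G$ is an irreducible variety in which $U$ is Zariski dense, there is an $h\in U$ at which none of them vanishes. Put $x_a=hv_a$ and $\eta=\operatorname{Ad}(h)\,\gamma'(1)\in\mathfrak g$. The $x_a$ form an orthonormal basis, and $\eta x_a=w_ax_a$. For $1\leq a,k\leq N$ consider the numbers
$$
\beta_{a,k}=(D_kx_a,x_a)=\sum_{j<k}|(x_a,v_j)|^2 .
$$
The $N$ terms $|(x_a,v_j)|^2$ are positive and add up to $1$, so
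$$
0=\beta_{a,1}<\beta_{a,2}<\dots<\beta_{a,N}<1 .
$$
Since the $w_a$ are distinct, it follows that the $N^2$ numbers $\beta_{a,k}-R_0w_a$ are distinct modulo $\Z$ for all but countably many real $R_0$. Fix such an $R_0$.

The eigenvalues of $\eta$ are simple. By first-order perturbation theory, the eigenvalues of $D_k-R\eta$ are therefore
$$
-Rw_a+\beta_{a,k}+O(1/R)\qquad(1\leq a\leq N)
$$
as $R\to\infty$. Take $R=R_0+n$ with $n\in\Z$ tending to infinity. The $w_a$ are integers, so modulo $\Z$ these eigenvalues converge to the distinct numbers $\beta_{a,k}-R_0w_a$. Thus $\xi=(R_0+n)\eta$ has the required property for large $n$.
\end{proof}

\subsection{A single cusp}

Fix $\xi$ as in Proposition \ref{spectra}, and let $\xi^t$ denote its transpose. For a scalar $u$ define
\begin{align*}
A(u)&=\{F\in V[z^{\pm1}]\ :\ \partial F(1)=(\xi+u)F(1)\},\\
B(u)&=\{\Phi\in V^*[z^{\pm1}]\ :\ \partial\Phi(1)=-(\xi^t+u)\Phi(1)\}.
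\end{align*}
We also allow $u=\infty$, in which case the conditions are $F(1)=0$ and $\Phi(1)=0$.

\begin{proposition}\label{local}
Let $u\in\C\cup\{\infty\}$, and let $\tau\in A(u)\otimes B(u)$ be a non-zero tensor with $\mu(\tau)=0$. If all weights of $\tau$ are greater than $-M$, then some weight of $\tau$ is greater than $M$.
\end{proposition}

\begin{proof}
The space $A(u)$ is the kernel of a linear map $V[z^{\pm1}]\to V$. It is therefore the space of relations among the images of the $e_k$. If $u=\infty$, every window of this sequence is a basis. Suppose that $u$ is finite. A combination $F$ of $e_k,\dots,e_{k+N-1}$ is determined by $x=F(1)$, and it satisfies $\partial F(1)=D_kx$. So it lies in $A(u)$ if and only if
\begin{equation}\label{right}
(D_k-\xi)x=ux .
\end{equation}
In the same way, a combination $\Phi$ of $e_k^*,\dots,e_{k+N-1}^*$ lies in $B(u)$ if and only if $y=\Phi(1)$ satisfies
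\begin{equation}\label{left}
(D_k-\xi)^ty=uy .
\end{equation}
By Proposition \ref{spectra} there is at most one exceptional window $k_0$, and it is the same for $A(u)$ and $B(u)$.

Lemma \ref{windows} now gives bases $(F_k)$ of $A(u)$ and $(\Phi_l)$ of $B(u)$, with the same permutation $\sigma$. Up to non-zero scalars, the components of $F_k\otimes\Phi_l$ of lowest and highest weight are
\begin{align*}
e_k\otimes e^*_{\sigma(l)+N},&\quad\text{of weight } w_k-w_{\sigma(l)}-M,\\
e_{\sigma(k)+N}\otimes e^*_l,&\quad\text{of weight } w_{\sigma(k)}-w_l+M .
\end{align*}
Write $\tau=\sum\tau_{kl}F_k\otimes\Phi_l$. Different pairs $(k,l)$ have different lowest monomials, and also different highest monomials. So the least and greatest weights occurring in the non-zero terms of this sum cannot cancel.

Suppose that all weights of $\tau$ lie in $(-M,M]$. Then every pair with $\tau_{kl}\neq0$ satisfies
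$$
k>\sigma(l)\qquad\text{and}\qquad\sigma(k)\leq l .
$$
As $\sigma^2=1$, this says that $\sigma$ reverses the order of $\sigma(l)$ and $k$. Hence $\sigma$ is the transposition of $k_0-1$ and $k_0$, and $k=l=k_0$. Thus $\tau$ is a non-zero multiple of $F_{k_0}\otimes\Phi_{k_0}$.

Both factors are supported in the window $k_0$. So $\mu(F_{k_0}\otimes\Phi_{k_0})$ is the constant $\langle y,x\rangle$, where $x$ and $y$ are non-zero solutions of \eqref{right} and \eqref{left} for $k=k_0$. Right and left eigenvectors for a simple eigenvalue pair non-trivially. Hence $\mu(\tau)\neq0$, a contradiction.
\end{proof}

\subsection{The Petri theorem}

Let $\K$ be the field of Puiseux series in $t$ over $\C$, with the valuation normalized so that $t$ has valuation $1$. We extend the constructions above to $\K$ by linearity.

\begin{theorem}\label{explicit}
Let $g\geq0$, and let $a_1<\dots<a_g$ be integers. Put
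$$
q_i=t^{-a_i},\qquad p_i=q_i^M,\qquad \xi_i=\gamma(q_i)^{-1}\,\xi\,\gamma(q_i)\in\mathfrak g\otimes\K .
$$
Then $\cV=\cE(0;\xi_i)$ is Petri-general on the rational curve $C$ over $\K$ with cusps at $p_1,\dots,p_g$.
\end{theorem}

\begin{proof}
By \S\ref{cuspidal}(4), a rank one torsion-free sheaf has the form $f_*L'$, where $f:C'\to C$ is a partial normalization and $L'$ is a line bundle. Its map \eqref{cup} is the composition of the surjection $H^1(\OO_C)\to H^1(\OO_{C'})$ with the cup product map for $f^*\cV\otimes L'$. The pair $(C',f^*\cV)$ is the one attached to a subsequence of the $a_i$. It is therefore enough to show, for every $g$ and every sequence $(a_i)$, that $\mu$ is injective for all line bundles $L$. This is clear for $g=0$, so let $g\geq1$.

Write $L=\cE(d;u_i)$. By \eqref{canonical},
$$
\cV\otimes L=\cE(d;\xi_i+u_i),\qquad \cV^\vee\otimes\omega_C\otimes L^{-1}=\cE(2g-2-d;\,-\xi_i^t-u_i+c_i),
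$$
and the Petri map is the contraction $\mu$ of \S\ref{grading}. Suppose that $\tau\neq0$ lies in its kernel, and let $\tau=\sum_\ell\tau_\ell$ be the decomposition by weight. The two factors consist of polynomials of degrees at most $d$ and $2g-2-d$, and $w_N-w_1<M$. So every weight $\ell$ of $\tau$ satisfies
\begin{equation}\label{range}
-M<\ell<(2g-1)M .
\end{equation}

For each weight $\ell$ of $\tau$, let $o_\ell$ be the least valuation of a coefficient of $\tau_\ell$ in the monomial basis. Let $\Lambda_i$ be the set of weights at which $o_\ell-a_i\ell$ is minimal. If $\ell\in\Lambda_i$ and $\ell'\in\Lambda_{i+1}$, then
$$
o_\ell-a_i\ell\leq o_{\ell'}-a_i\ell',\qquad o_{\ell'}-a_{i+1}\ell'\leq o_\ell-a_{i+1}\ell .
$$
Adding these gives $(a_{i+1}-a_i)(\ell'-\ell)\geq0$. Hence
\begin{equation}\label{convex}
\max\Lambda_i\leq\min\Lambda_{i+1}.
\end{equation}

We now move the $i$-th cusp to $z=1$. Apply $q_i$ to $\tau$ by the action \eqref{action}, and then multiply the second factor by $z^{-2(i-1)}$. Call the result $\tau^{(i)}$. It is still killed by $\mu$. By the definitions of $p_i$ and $\xi_i$, the conditions at $p_i$ become
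$$
\tau^{(i)}\in A(u_i)\otimes B(u_i'),\qquad u_i'=u_i-c_i+2(i-1).
$$
At $t=0$, the term $2p_i/(p_i-p_j)$ of $c_i$ takes the value $2$ if $j<i$ and the value $0$ if $j>i$. So $u_i'-u_i$ has positive valuation, and $u_i$ and $u_i'$ have the same reduction $\bar u_i\in\C\cup\{\infty\}$.

Scale $\tau^{(i)}$ so that the least valuation of its coefficients is zero, and let $\bar\tau^{(i)}\neq0$ be its reduction at $t=0$. Membership in $A(u_i)\otimes B(u_i')$ is expressed by linear equations, one system for each factor. Reduce these equations, after dividing them by $u_i$ and $u_i'$ respectively if $\bar u_i=\infty$. We obtain
$$
\bar\tau^{(i)}\in A(\bar u_i)\otimes B(\bar u_i),\qquad\mu(\bar\tau^{(i)})=0 .
$$
Since $q_i\cdot\tau=\sum t^{-a_i\ell}\tau_\ell$, the set of weights of $\bar\tau^{(i)}$ is $\Lambda_i-2(i-1)M$. Proposition \ref{local} therefore gives the implication
$$
\min\Lambda_i>(2i-3)M\quad\Longrightarrow\quad\max\Lambda_i>(2i-1)M .
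$$
Its hypothesis holds for $i=1$ by \eqref{range}. By \eqref{convex}, its conclusion for $i$ gives its hypothesis for $i+1$. So $\max\Lambda_g>(2g-1)M$, which contradicts \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{petri}]
The formulas of Theorem \ref{explicit} define a family of cuspidal curves and bundles over an open subset of the $t$-line, and the geometric generic member is Petri-general. By Proposition \ref{open}, so is the member $(C_0,\cV_0)$ over a general complex value of $t$. By \S\ref{cuspidal}(5), $\cV_0$ is associated to a $G$-bundle $P_0$.

The curve $C_0$ has planar singularities, so it is a fiber of a flat projective family of integral curves whose general member is smooth. The relative stack of $G$-bundles is smooth over the base of this family, because obstructions lie in the second cohomology of a coherent sheaf on a curve. So $P_0$ extends over the family after an \'etale base change. Proposition \ref{open} now gives a smooth curve $C$ and a $G$-bundle $P$ on it for which $P\times^GV$ is Petri-general.

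By the same proposition, such pairs form an open substack of the stack of all pairs $(C,P)$. That stack is irreducible: it is smooth over the moduli stack of curves, and its fibers are connected because $G$ is simply connected \cite{ds}.
\end{proof}

\subsection{Divisor varieties on $X$}\label{divisors}

We return to the variety \eqref{X} and the notation of the introduction. The map $L\mapsto\OO_X(m)\otimes\pi^*L$ identifies $\Pic^d(C)$ with $\Pic^\lambda(X)$, and we let $\theta$ denote the class of the theta divisor.

\begin{theorem}\label{refined}
Fix $m\geq0$. For $(C,E_1,\dots,E_s)$ in a dense open subset of moduli, the following hold for all $\lambda=(m,d)$ and all $r\geq0$.
\begin{enumerate}
\item Near any $\mathcal{L}\in\Pic^\lambda(X)$, the Picard sheaf is the pullback, under a smooth morphism to $\Hom(H^0(\mathcal{L}),H^1(\mathcal{L}))$ sending $\mathcal{L}$ to $0$, of the cokernel of the transpose of the universal matrix.
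\item The scheme $G^r_\lambda(X)$ satisfies the three conclusions of Theorem \ref{main}.
\item If $r\geq\chi$ and $\rho(\lambda,r)\geq0$, then $W^r_\lambda(X)$ is normal and Cohen--Macaulay of pure dimension $\rho(\lambda,r)$. Its singular locus is $W^{r+1}_\lambda(X)$, and its cohomology class is
$$
\prod_{i=0}^r\frac{i!}{(r+1-\chi+i)!}\cdot(N\theta)^{(r+1)(r+1-\chi)} .
$$
\item If $\rho(\lambda,r)=0$, then $G^r_\lambda(X)$ consists of
$$
N^g\,g!\prod_{i=0}^r\frac{i!}{(r+1-\chi+i)!}
$$
reduced points.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $G=\prod SL_{n_i+1}$ and $V=\bigotimes S^{m_i}\C^{n_i+1}$. This representation is irreducible of dimension $N$, and distinct monomials have distinct weights. By Theorem \ref{petri} we may assume that $\cV=\bigotimes S^{m_i}E_i$ is Petri-general. We have $R\pi_*\OO_X(m)=\cV$. So the derived direct image of a Poincar\'e bundle for $\lambda$ is that of $\cV\otimes\mathscr{L}$, where $\mathscr{L}$ is a Poincar\'e bundle of degree $d$ on $C$.

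Near $\mathcal{L}$, represent this direct image by a complex $\delta:K^0\to K^1$ of trivial bundles with $\delta(\mathcal{L})=0$. Then $\delta$ is a morphism to the affine space $\mathbb{H}=\Hom(H^0(\mathcal{L}),H^1(\mathcal{L}))$. Its differential at $\mathcal{L}$ is, up to sign, the cup product \eqref{cup}; compare \cite[IV.4]{acgh} and \cite[\S3]{hhn}. So $\delta$ is smooth at $\mathcal{L}$, which proves (1).

Write $h^i=h^i(\mathcal{L})$, and suppose $h^0\geq r+1$. Over a neighborhood of $\mathcal{L}$, the scheme $G^r_\lambda(X)$ is the pullback under $\delta$ of
$$
\{(W,\phi)\ :\ W\subset H^0(\mathcal{L}),\ \dim W=r+1,\ \phi\in\mathbb{H},\ \phi|_W=0\}.
$$
This is the total space of a vector bundle on a Grassmannian, and its dimension is $\dim\mathbb{H}+(r+1)(h^0-r-1-h^1)$. Hence $G^r_\lambda(X)$ is smooth of dimension $\rho(\lambda,r)$ at each of its points. In particular it is empty if $\rho(\lambda,r)<0$.

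For an arbitrary vector bundle $\cV$ on a smooth curve, the locus $\{L\in\Pic^d(C):h^0(\cV\otimes L)\geq r+1\}$ is non-empty if $g-(r+1)(r+1-\chi)\geq0$, and connected if this number is positive, where $\chi=\chi(\cV\otimes L)$. This is \cite[(2.6), (2.7)]{laz}; see also \cite[Theorem 2.1]{hhn}. The map $G^r_\lambda(X)\to W^r_\lambda(X)$ is proper and surjective, and its fibers are Grassmannians. So $G^r_\lambda(X)$ is non-empty, respectively connected, in the same cases. Together with smoothness this proves (2).

If $r\geq\chi$, then $W^r_\lambda(X)$ is locally the pullback under $\delta$ of the variety of matrices of rank at most $h^0-r-1<\min(h^0,h^1)$. That variety is normal and Cohen--Macaulay of codimension $(r+1)(r+1-\chi)$, and it is singular exactly where the rank drops further \cite[Ch.~II]{acgh}. This gives the local assertions in (3). Since $\cV$ has rank $N$ and degree $0$, Grothendieck--Riemann--Roch shows that the Chern character of the direct image of $\cV\otimes\mathscr{L}$ is $N$ times that of the direct image of $\mathscr{L}$. For a normalized Poincar\'e bundle, a global two-term complex representing it therefore satisfies $c(K^1-K^0)=e^{N\theta}$. The Porteous computation of \cite[VII.4]{acgh} now applies with $N\theta$ in place of $\theta$, and gives the stated class.

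Finally, if $\rho(\lambda,r)=0$, then $r\geq\chi$ and $W^{r+1}_\lambda(X)$ is empty. So $G^r_\lambda(X)=W^r_\lambda(X)$, and (4) follows from (3) and $\theta^g=g!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{divs}]
Theorem \ref{main} follows by intersecting the countably many open sets of Theorem \ref{refined}. Since $\rho(\lambda,0)=\chi+g-1$, it gives every assertion of the corollary except the last.

Let $D$ be an effective divisor. The cohomology of $\OO_X$ and of $\OO_X(D)$ is that of vector bundles on $C$, so it vanishes in degrees at least $2$. The surjectivity of \eqref{cup} shows that the map $H^1(\OO_X)\to H^1(\OO_X(D))$ given by an equation of $D$ is surjective. The vanishing now follows from the sequence $0\to\OO_X\to\OO_X(D)\to\OO_D(D)\to0$.
\end{proof}

\section{Examples}\label{examples}

In the first two examples $X$ is very general.

\begin{example}[Integral curves on ruled surfaces]
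In Example \ref{ruled}, let $\lambda=(m,d)$ be an effective class with $m\geq1$. Then the general curve of class $\lambda$ is integral, and so is every such curve if there are finitely many. Indeed, every non-zero effective class has $d\geq1$. So there are only finitely many decompositions $\lambda=\lambda'+\lambda''$ into non-zero effective classes, and each has $\lambda'\cdot\lambda''=m'd''+m''d'>0$. Therefore
$$
\dim\Div^{\lambda'}(X)+\dim\Div^{\lambda''}(X)=\dim\Div^\lambda(X)-\lambda'\cdot\lambda''<\dim\Div^\lambda(X).
$$
It follows that the least self-intersection of an integral curve of degree $m$ over $C$ is
$$
2m\left\lceil\frac{m(g-1)}{m+1}\right\rceil .
$$
\end{example}

\begin{example}[Theta divisors]\label{theta}
Let $d=g-1$, so that $\chi=0$. For every $m\geq0$, the locus $W^0_\lambda(X)$ is an irreducible normal divisor of class $N\theta$, and the Abel--Jacobi map $\Div^\lambda(X)\to W^0_\lambda(X)$ is a resolution of singularities. The singular locus is empty for $g\leq3$ and has dimension $g-4$ otherwise. The largest value of $h^0$ on $\Pic^\lambda(X)$ is $\lfloor\sqrt g\rfloor$, whatever $m$ and $\dim X$ may be. In genus $2$ the divisor variety is a smooth curve of genus $N^2+1$. In genus $4$ there are exactly $2N^4$ pencils of class $\lambda$; for $m=0$ these are the two trigonal pencils on $C$.
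\end{example}

\begin{example}[Other structure groups]
Theorem \ref{petri} applies to the exterior powers of the standard representation of $SL_n$, to the standard representation of $Sp_{2n}$, and to the vector and irreducible spin representations of $\mathit{Spin}_n$ for $n\geq3$. It also applies to the representations of $G_2$, $E_6$ and $E_7$ of dimensions $7$, $27$ and $56$. The proof of Theorem \ref{refined} uses only that $\cV$ is Petri-general of degree $0$. So the twisted Brill--Noether loci of all these bundles have the dimensions, singularities and classes given there. In particular their theta divisors are as in Example \ref{theta}.
\end{example}

\begin{example}[The symmetric square of an elliptic curve]\label{genusone}
Let $C$ have genus one. Its symmetric square $C_2$ is the ruled surface $\PP(E)$ of a stable bundle of rank two and degree one, and so it is the general ruled surface of odd degree over $C$. The map $p+q\mapsto\pm(p-q)$ fibers $C_2$ over $\PP^1$ in curves of genus one. If $F$ is a fiber, then $\chi(jF)=0$, so the expected dimension of the divisor variety of $jF$ is zero. But $\dim|jF|=j$. Thus the bundles $S^{4j}E$, $j\geq1$, are not Petri-general, although Theorem \ref{petri} does hold in genus one for bundles with trivial determinant.

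The hypothesis on weights is also needed in genus one. There a general $G$-bundle reduces to a torus bundle of degree zero. A weight of multiplicity $a\geq2$ then yields an $L$ with $h^0(\cV\otimes L)=h^1(\cV\otimes L)\geq a$, and $\mu$ cannot be injective.
\end{example}

We end by showing that on arbitrary varieties the equality $\Div^\lambda(X)=\PP(\cF_\lambda)$ is the only constraint on a divisor variety. This is a global statement in the spirit of Vakil's Murphy's law \cite{vakil}.

\begin{proposition}\label{universal}
Let $\cF$ be a coherent sheaf on a complex abelian variety $A$. There are a smooth projective surface $S$ with ample canonical bundle and a class $\lambda$ on $S$ such that $\Pic^\lambda(S)\cong A$ and $\Div^\lambda(S)\cong\PP(\cF)$ over $A$. In particular, every closed subscheme of an abelian variety is a divisor variety of a surface.
\end{proposition}

\begin{proof}
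Let $\mathcal{P}$ be the Poincar\'e bundle on $\hat A\times A$. For a smooth projective variety $Y$ over $\hat A$ and a vector bundle $E$ on $Y$, define a functor on quasi-coherent sheaves on $A$ by
$$
h_E(\cN)=H^0\big(Y\times A,(E\boxtimes\cN)\otimes\mathcal{P}\big).
$$
It is left exact in $E$.

Suppose that $\dim Y\geq3$ and that $Y'\subset Y$ is a sufficiently ample smooth divisor. Then $H^i(E(-Y')\otimes\mathcal{P}_a)=0$ for all $a\in A$ and all $i<\dim Y$. So the derived direct image of $E(-Y')\otimes\mathcal{P}$ on $A$ is a vector bundle placed in degree $\dim Y$, and the projection formula gives $h_E=h_{E|_{Y'}}$. Also $\Pic^0(Y)=\Pic^0(Y')$, by the Lefschetz theorem. We can therefore cut $Y$ down to a surface without changing $\Pic^0$ or finitely many given functors $h_E$.

After twisting $\cF$ by a line bundle, choose a presentation $M_1\to M_0\to\cF\to0$ in which the $M_i$ are sums of ample line bundles. By Mukai's equivalence \cite{mukai}, the map $M_0^\vee\to M_1^\vee$ is the Fourier--Mukai transform of a map of vector bundles $\phi:Q_0\to Q_1$ on $\hat A$. Then $h_{Q_i}=\Hom(M_i,-)$. Pull $\phi$ back to $\hat A\times\PP^2$ and cut down to a surface $Y$ as above.

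The kernel of $\phi|_Y$ is reflexive, hence locally free. Let $E$ be its direct sum with two anti-ample line bundles. These summands contribute nothing to $h_E$, so $h_E=\Hom(\cF,-)$ by left exactness. On $\PP(E)$, which has dimension at least $3$, we have $h_{\OO(1)}=h_E$. Cut $\PP(E)$ down to a surface $S$, using divisors ample enough to make $K_S$ ample. Then $\Pic^0(S)=A$, and $\OO_S(1)\otimes\mathcal{P}$ is a Poincar\'e bundle for $\lambda=c_1(\OO_S(1))$. By \eqref{picard}, its Picard sheaf is $\cF$. For the last assertion, take $\cF$ to be the structure sheaf of the subscheme.
\end{proof}

\end{document}
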